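\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\bf E\,}}
\newcommand{\HH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonal martingales]{On the Legendre constant for orthogonal martingales: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borichev, Janakiraman and Volberg found the best constant in the estimate $\|W\|_p\le c\|Z\|_p$, $p\ge2$, for orthogonal planar martingales with $W$ differentially subordinate to $Z$. It equals $(1+z_p)/(1-z_p)$, where $z_p$ is the largest zero of a Legendre function. How much does one need to know about this function to prove the result? We show that the signs of its first two derivatives suffice, and each sign is obtained by one integration. The supermartingale property of the Bellman function then follows from a single identity. The majorization of the obstacle needs no separate analysis: the gap between the two functions is the integral of the mixed derivative over a triangle, up to sign. The same identity yields sharpness.
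\end{abstract}
\maketitle

\section{Introduction}

Let $B=(B_1,B_2)$ be a planar Brownian motion. We study martingales $Z=X+iY$ and $W=U+iV$ on its filtration,
$$
dX=\vec x\cdot dB,\quad dY=\vec y\cdot dB,\quad dU=\vec u\cdot dB,\quad dV=\vec v\cdot dB,
$$
where $\vec x,\vec y,\vec u,\vec v$ are predictable $\R^2$--valued processes. The initial values $Z(0)$, $W(0)$ are constants, and $\|\cdot\|_p$ is the norm in $L^p$ of the probability space.

\begin{defi}
The martingale $Z$ is \emph{orthogonal} (or \emph{conformal}) if $\vec x\cdot\vec y=0$ and $|\vec x|=|\vec y|$ pointwise, and likewise for $W$. We call $W$ \emph{subordinate} to $Z$ if $|W(0)|\le|Z(0)|$ and, pointwise,
$$
|\vec u|^2+|\vec v|^2\le|\vec x|^2+|\vec y|^2 .
$$
\end{defi}

For $p\ge2$, subordination alone gives Burkholder's sharp estimate $\|W(t)\|_p\le(p-1)\|Z(t)\|_p$; see \cite{Bu}, \cite{BW}. Orthogonal martingales arise in the stochastic representation of the Ahlfors--Beurling operator, and this led Ba\~nuelos and Janakiraman to the following improvement.

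\begin{theorem}[\cite{BJ}]
If $p\ge 2$, and $W$ is orthogonal and subordinate to $Z$, both starting at $0$, then
$$
\|W(t)\|_p\le\sqrt{p(p-1)/2}\;\|Z(t)\|_p .
$$
\end{theorem}

When both martingales are orthogonal, the best constant was determined by Borichev, Janakiraman and Volberg \cite{BJV}. Our purpose is to give a short and self-contained proof of their theorem. None of the results just quoted is used in it.

\section{Main theorem}

Fix $p\ge2$ and write $p=\alpha(\alpha+1)$ with $\alpha\ge1$. The Legendre function
$$
L(s)={}_2F_1\Bigl(-\alpha,\alpha+1;1;\frac{1-s}2\Bigr)
$$
is analytic on $(-1,3)$, equals $1$ at $s=1$, and solves
\begin{equation}\label{leg}
(1-s^2)L''-2sL'+pL=0 .
\end{equation}
Let $z_p$ be its largest zero in $[0,1)$; the existence of this zero is part of Lemma~\ref{signs}. Put
$$
c=\frac{1+z_p}{1-z_p}\ge1 .
$$

\begin{theorem}[\cite{BJV}]\label{main}
Let $Z$ and $W$ be orthogonal martingales, with $W$ subordinate to $Z$. Then
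\begin{equation}\label{est}
\|W(t)\|_p\le c\,\|Z(t)\|_p,\qquad t\ge0 .
\end{equation}
No smaller constant is possible, even if $Z(0)=W(0)=0$.
\end{theorem}

\noindent{\bf Remark.} Ba\~nuelos and Os\k{e}kowski \cite{BO} gave a second proof, which extends to all $p>0$ and all dimensions. It is the closest work to the present one. We use the Bellman function of \cite{BJV} and the extremal processes of \cite{BO}. The simplification lies in how the properties of this function are established, above all in Lemma~\ref{major}. Section~\ref{compare} gives a comparison.

\medskip

We use the usual It\^o calculus, Doob's maximal inequality, local solvability of stochastic differential equations with smooth coefficients, and two more textbook facts.

\smallskip
\noindent{\bf (A)} An orthogonal martingale starting at a nonzero point almost surely never vanishes. Indeed, it is a time change of planar Brownian motion, for which points are polar \cite[Ch.~V, \S2]{RY}.

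\smallskip
\noindent{\bf (B)} The one-dimensional It\^o formula for continuous semimartingales holds for a $C^1$ function $g$ that is made of two $C^2$ pieces, whatever value is assigned to $g''$ at the junction. This is the It\^o--Tanaka formula combined with the occupation times formula \cite[Ch.~VI, \S1]{RY}.

\section{Legendre equation. Two signs}

\begin{lemma}\label{signs}
The zero $z_p$ exists, $L>0$ on $(z_p,1]$, and
$$
L'>0,\qquad L''\ge0\qquad\text{on }[z_p,1).
$$
\end{lemma}

\begin{proof}
Let $z$ be the least number in $[0,1)$ such that $L>0$ on $(z,1]$. Equation \eqref{leg} and its derivative can be written as
$$
\bigl((1-s^2)L'\bigr)'=-pL,\qquad \bigl((1-s^2)^2L''\bigr)'=-(p-2)(1-s^2)L' .
$$
Integrating from $s\in[z,1)$ to $1$, we obtain in turn
\begin{align*}
(1-s^2)L'(s)&=p\int_s^1L(t)\,dt>0,\\
(1-s^2)^2L''(s)&=(p-2)\int_s^1(1-t^2)L'(t)\,dt\ge0 .
\end{align*}
It remains to see that $L(z)=0$. This is clear if $z>0$. If $z=0$, then \eqref{leg} gives $0\le pL(0)=-L''(0)\le0$.
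\end{proof}

The last case forces $L''(0)=0$, that is, $p=2$. Thus $z_2=0$, and $z_p\in(0,1)$ for $p>2$.

\section{The Bellman function}

\subsection{Reduction to the moduli}

Suppose that $Z$ and $W$ are orthogonal and never vanish. Put $R=|Z|$, $S=|W|$, and
$$
\xi=\frac{X\vec x+Y\vec y}{R},\qquad \eta=\frac{U\vec u+V\vec v}{S}.
$$
By orthogonality, $|\xi|=|\vec x|=|\vec y|$ and $|\eta|=|\vec u|=|\vec v|$. So subordination gives $|\eta|\le|\xi|$, and It\^o's formula gives
$$
dR=\xi\cdot dB+\frac{|\xi|^2}{2R}\,dt,\qquad dS=\eta\cdot dB+\frac{|\eta|^2}{2S}\,dt .
$$
Hence, for a $C^2$ function $f(x,y)$ in the open quadrant $x,y>0$,
\begin{equation}\label{ito}
df(R,S)=(f_x\,\xi+f_y\,\eta)\cdot dB+\tfrac12\HH f\,dt,
\end{equation}
where
$$
\HH f=\Bigl(f_{xx}+\frac{f_x}x\Bigr)|\xi|^2+2f_{xy}\,\xi\cdot\eta+\Bigl(f_{yy}+\frac{f_y}y\Bigr)|\eta|^2 .
$$

\subsection{Definition of the function}

In the quadrant we use the coordinates
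$$
r=x+y,\qquad s=\frac{y-x}{x+y}.
$$
The ray $y=cx$ is given by $s=z_p$, and $y>cx$ means $s>z_p$. The obstacle is
$$
h(x,y)=y^p-c^px^p=r^pk(s),\qquad k(s)=\Bigl(\frac{1+s}2\Bigr)^p-c^p\Bigl(\frac{1-s}2\Bigr)^p .
$$
Since $k'(z_p)>0$ and $L'(z_p)>0$, there is a positive multiple $\ell$ of $L$ with $\ell'(z_p)=k'(z_p)$. Also $\ell(z_p)=k(z_p)=0$. Thus the function $g$ equal to $k$ on $[-1,z_p]$ and to $\ell$ on $[z_p,1]$ is of class $C^1$ and consists of two $C^2$ pieces. Define
$$
\psi(x,y)=r^p\ell(s),\qquad
\phi(x,y)=r^pg(s)=\begin{cases}h(x,y),& y\le cx,\\ \psi(x,y),& y\ge cx.\end{cases}
$$
The function $\phi$ is continuous in the closed quadrant, with $\phi(0,0)=0$. On the ray $y=cx$, the functions $\psi$ and $h$ vanish and have the same gradient.

\subsection{Properties of the Bellman function}

\begin{lemma}\label{identity}
For $x,y>0$ and $\xi,\eta\in\R^2$,
\begin{gather}
\psi_{xy}=-p\,r^{p-2}(1-s^2)\ell''(s),\label{mixed}\\
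\HH\psi=\psi_{xy}\,|\xi+\eta|^2-2p\,r^{p-2}\ell'(s)\,\bigl(|\xi|^2-|\eta|^2\bigr).\label{form}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{leg}, $q:=(1-s^2)\ell''=2s\ell'-p\ell$. Since $s_x=-(1+s)/r$ and $s_y=(1-s)/r$, we have
\begin{align*}
\psi_x&=r^{p-1}\bigl(p\ell-(1+s)\ell'\bigr)=-r^{p-1}q-2x\,r^{p-2}\ell',\\
\psi_y&=r^{p-1}\bigl(p\ell+(1-s)\ell'\bigr)=-r^{p-1}q+2y\,r^{p-2}\ell',\\
\psi_{xy}&=r^{p-2}\bigl((p-1)(p\ell-2s\ell')-(1-s^2)\ell''\bigr)=-p\,r^{p-2}q .
\end{align*}
This proves \eqref{mixed}. Euler's identity for the $(p-1)$--homogeneous functions $\psi_x$ and $\psi_y$ now gives
\begin{align*}
\psi_{xx}+\frac{\psi_x}x&=\frac{p\psi_x-y\psi_{xy}}x=\psi_{xy}-2p\,r^{p-2}\ell',\\
\psi_{yy}+\frac{\psi_y}y&=\frac{p\psi_y-x\psi_{xy}}y=\psi_{xy}+2p\,r^{p-2}\ell',
\end{align*}
and \eqref{form} follows.
\end{proof}

\begin{lemma}\label{major}
We have $\phi\ge h$ for all $x,y>0$.
\end{lemma}

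\begin{proof}
Only the case $y>cx$ needs an argument. Put $d=\psi-h$. Both $d$ and $d_y$ vanish on the ray $y=cx$, and $d_{xy}=\psi_{xy}$ because $h_{xy}=0$. Therefore
\begin{equation}\label{triangle}
d(x,y)=\int_{cx}^yd_y(x,b)\,db=-\int_{cx}^y\int_x^{b/c}\psi_{xy}(a,b)\,da\,db .
\end{equation}
The domain of integration lies in $\{b\ge ca\}$, where $\psi_{xy}\le0$ by \eqref{mixed} and Lemma~\ref{signs}.
\end{proof}

\section{Proof of the estimate}

Fix $t$; we may assume that $\|Z(t)\|_p<\infty$. For small $\varepsilon>0$, the orthogonal martingales $Z+\varepsilon$ and $W+\varepsilon$ start at nonzero points, so by (A) they never vanish. Let $R$ and $S$ be their moduli.

Formula \eqref{ito} holds for $f=\phi$, with $\HH\phi=\HH\psi$ for $y>cx$ and $\HH\phi=\HH h$ for $y\le cx$. To see this, apply (B), with $g''(z_p):=k''(z_p)$, to $g\bigl(\frac{S-R}{S+R}\bigr)$, and multiply by $(R+S)^p$ using the product rule.

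The drift is nonpositive, because $|\eta|\le|\xi|$. Indeed, for $y>cx$, both terms in \eqref{form} are nonpositive by \eqref{mixed} and Lemma~\ref{signs}. For $y\le cx$ we have $y^{p-2}\le c^px^{p-2}$, so that
$$
\HH h=p^2\bigl(y^{p-2}|\eta|^2-c^px^{p-2}|\xi|^2\bigr)\le0 .
$$
Together with Lemma~\ref{major}, this gives
$$
S^p-c^pR^p\le\phi(R,S)\le\phi(R(0),S(0))+N,
$$
where $N$ is a local martingale starting at $0$. By Doob's inequality, $\sup_{[0,t]}R^p$ is integrable. Thus $N$ is bounded below on $[0,t]$ by an integrable random variable, and Fatou's lemma gives $\E N(t)\le0$. Consequently,
$$
\E|W(t)+\varepsilon|^p\le c^p\,\E|Z(t)+\varepsilon|^p+\phi\bigl(|Z(0)+\varepsilon|,|W(0)+\varepsilon|\bigr).
$$
As $\varepsilon\to0$, the last term tends to $|W(0)|^p-c^p|Z(0)|^p\le0$. This proves \eqref{est}.\qed

\section{Sharpness}

The right-hand side of \eqref{form} vanishes when $\eta=-\xi$, so we take martingales whose moduli receive opposite increments. Regard $B$ as the complex process $B_1+iB_2$, and solve
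$$
dZ=dB,\qquad dW=-\frac{W}{|W|}\,\frac{\overline Z}{|Z|}\,dB,\qquad Z(0)=1,\quad W(0)=2c,
$$
up to the exit time $\tau$ from the open set $\{|W|>c|Z|>0\}\subset\C^2$. On this set the coefficients are smooth and bounded. So a strong solution exists, and it has a limit on the boundary at time $\tau$ if $\tau<\infty$. By (A), in that case $|W(\tau)|=c|Z(\tau)|>0$. We keep both processes constant after $\tau$.

The increments $dZ$ and $dW$ are rotations of $dB$ before $\tau$. Hence $Z-1$ and $W-2c$ are orthogonal martingales starting at $0$, the second is subordinate to the first, and all their moments are finite at each time $t$. Moreover, before $\tau$,
$$
\eta\cdot dB=\operatorname{Re}\frac{\overline W\,dW}{|W|}=-\operatorname{Re}\frac{\overline Z\,dZ}{|Z|}=-\xi\cdot dB .
$$
By \eqref{ito} and \eqref{form}, $M=\psi(|Z|,|W|)$ is a local martingale. It satisfies
$$
M(0)>0,\qquad |M|\le\mathrm{const}\cdot(|Z|+|W|)^p,\qquad M(\tau)=0\ \text{ if }\tau<\infty .
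$$

Suppose that \eqref{est} holds with a constant $C<c$ for martingales starting at $0$. Since $|W|\ge c|Z|$ at all times, we get
$$
c\,\|Z(t)\|_p\le\|W(t)\|_p\le 2c+C\bigl(\|Z(t)\|_p+1\bigr).
$$
Thus $Z$ and $W$ are bounded in $L^p$, uniformly in $t$. In particular, $2\,\E\min(t,\tau)=\E|Z(t)-1|^2$ is bounded, and $\tau<\infty$ almost surely. By Doob's inequality, $\sup_t|M(t)|$ is integrable. Therefore
$$
0<M(0)=\E M(\tau)=0,
$$
a contradiction. Theorem~\ref{main} is proved.\qed

\section{On the earlier proofs}\label{compare}

Proving such an estimate with a majorant of the obstacle is Burkholder's method \cite{Bu}. The function $\phi$ and the coordinates $r,s$ come from \cite{BJV}. The role of the signs of $L'$ and $L''$ in the drift inequality is visible in both \cite{BJV} and \cite{BO}, and \eqref{form} puts those computations in the sum-of-squares form familiar from Burkholder's own function. The oppositely driven moduli, and the optional stopping argument at a zero of the special function, are taken from \cite[\S2]{BO}; we realize them directly on the filtration of $B$.

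The proof in \cite{BO} is designed for a more general theorem. The following savings apply already to its case of dimension two and $p\ge2$. (Lemma numbers refer to the arXiv version.)

\smallskip
\emph{Majorization.} In \cite{BJV} this is proved by following a family of touching curves, or by finding a separating tangent line, which requires a quantitative bound for $z_p$. In \cite[Lemma~2.4]{BO} one locates the inflection point of the obstacle and excludes a further crossing by means of the differential equation. Formula \eqref{triangle} replaces these arguments. It shows that majorization is a consequence of the inequality $\psi_{xy}\le0$, which the drift estimate needs anyway.

\smallskip
\emph{The Legendre function.} Both papers obtain convexity by contradiction, examining a first point where it could fail. In \cite[Lemmas~2.2, 2.3]{BO}, further arguments give monotonicity and the existence and sign of the zero. Here all of this comes from two integrations. The first of them appears in \cite{BJV}, where it serves to estimate $z_p$.

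\smallskip
\emph{The drift.} One identity replaces the three conditions on a quadratic polynomial in \cite{BJV} and the list of differential inequalities in \cite[Lemma~3.1]{BO}. The mollification in \cite[Lemma~3.2]{BO} is not needed, since $\phi$ fails to be smooth in the open quadrant only through the single variable $s$.

\begin{thebibliography}{9}

\bibitem{BJ} R.~Ba\~nuelos, P.~Janakiraman, \emph{$L^p$-bounds for the Beurling--Ahlfors transform}, Trans. Amer. Math. Soc. {\bf 360} (2008), 3603--3612.

\bibitem{BO} R.~Ba\~nuelos, A.~Os\k{e}kowski, \emph{Burkholder inequalities for submartingales, Bessel processes and conformal martingales}, Amer. J. Math. {\bf 135} (2013); arXiv:1112.0551.

\bibitem{BW} R.~Ba\~nuelos, G.~Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. {\bf 80} (1995), 575--600.

\bibitem{BJV} A.~Borichev, P.~Janakiraman, A.~Volberg, \emph{On Burkholder function for orthogonal martingales and zeros of Legendre polynomials}, Amer. J. Math. {\bf 135} (2013); arXiv:1002.2314.

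\bibitem{Bu} D.~L.~Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. {\bf 12} (1984), 647--702.

\bibitem{RY} D.~Revuz, M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin, 1999.

\end{thebibliography}

\end{document}
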